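\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\TT}{\widehat{\mathbb{T}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Iterated integrals and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
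\begin{document}
\begin{abstract}
We show that every multiple modular value is a linear combination of periods of conjugation-invariant iterated integrals over closed geodesics. By the same method, we prove Hain's conjecture that the class functions on the relative completion of the modular group have the same Mumford--Tate group as the whole coordinate ring. We also answer his question on the Hecke action on conjugacy classes: the action is not faithful, and we describe its kernel.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
A cusp form can be integrated between two cusps or over a closed geodesic. By work of Katok \cite{Ka} and Goldman--Millson \cite{GM}, the periods of the second kind already determine those of the first. In this paper, we study the corresponding problem for the iterated integrals introduced by Manin \cite{Ma}, whose regularised values between cusps are the \emph{multiple modular values} of Brown \cite{Br}. The problem is relevant to Manin's question of how Hecke operators should act on iterated integrals. Indeed, Hain \cite{H1} constructed such an action, but only on integrals that are invariant under conjugation, that is, on functions of free loops. He asked whether anything is lost by this restriction.

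To be more precise, let $\G:=\SL_2(\Z)$ and let $\cO$ be the coordinate ring of the completion of $\G$ relative to $\SL_2\times\SL_2(\widehat\Z)$. Its de Rham form $\cO^{\dR}$ is defined over the maximal abelian extension $K$ of $\Q$ and comprises the iterated integrals of modular forms of all weights and levels, together with their generalisations to arbitrary cohomology classes. We regard its elements as functions on $\G$, using throughout the standard tangential base point $\partial/\partial q$ at $i\infty$. We denote by $\Cl\subset\cO$ and $\Cl^{\dR}\subset\cO^{\dR}$ the subrings of class functions. If $F\in\Cl^{\dR}$ and $\g$ is hyperbolic, then $F(\g)$ is a period over the closed geodesic attached to $\g$. With $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Lambda:=K[2\pi i,(2\pi i)^{-1}]$, our first result is the following.

\begin{theorem}\label{periods}
Let $f\in\cO^{\dR}$ and suppose that $\g\in\G$ does not fix $i\infty$. Then there exist $F_1,\dots,F_s\in\Cl^{\dR}$, $\mu_1,\dots,\mu_s\in\Lambda$, and $t_1,\dots,t_s\in\Z$ such that each $T^{t_j}\g$ is hyperbolic and
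$$f(\g)=\sum_{j=1}^s\mu_jF_j\left(T^{t_j}\g\right).$$
\end{theorem}

We next turn to Hain's formulation of the problem. Both $\cO$ and $\Cl$ are direct limits of mixed Hodge structures, and the Hecke operators on $\Cl$ commute with its Mumford--Tate group $\MT_{\Cl}$. The group of interest in Brown's theory, however, is $\MT_{\cO}$. In the introduction of \cite{H1}, Hain asked whether the two groups coincide and tentatively conjectured that they do. His evidence was the analogue for the unipotent completion of an affine curve. There, the prounipotent radicals of the two groups agree, by \cite{H3} and a theorem of Kawazumi--Kuno. We prove the conjecture.

\begin{theorem}\label{MT}
The natural homomorphism $\MT_{\cO}\to\MT_{\Cl}$ is an isomorphism.
\end{theorem}

Theorems \ref{periods} and \ref{MT} are both deduced from an algebraic statement, Theorem \ref{main}. Its proof rests on deforming a representation so that the monodromy at the cusp has exactly one invariant line. A polynomial in the monodromy then has rank one, and this turns a trace into a matrix coefficient.

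Our last result concerns the Hecke operators themselves. For each prime $p$, Hain defined operators $T_p$ and $e_p$ on the free abelian group $\Z\lambda(\G)$ generated by the conjugacy classes of $\G$. They do not commute, and $m_p(e_p)=0$, where $m_2(x):=x(x+1)(x-2)$ and $m_p(x):=x(x^2-1)(x-p)$ for odd $p$. This gives an action of
$$\TT:=\bigotimes_p\TT_p,\qquad \TT_p:=\Z\langle T_p,e_p\rangle/(m_p(e_p)),$$
and he asked whether it is faithful. To state the answer, for $k\in\N$ we let $J_k(\tau,\beta)$ be the pair of $k\times k$ matrices
\begin{equation}\label{J}
T_p=\begin{pmatrix}\tau&\beta&&&\\1&0&p&&\\&1&0&\ddots&\\&&\ddots&\ddots&p\\&&&1&0\end{pmatrix},\qquad
e_p=\begin{cases}\operatorname{diag}(p,\dots,p,0)&\text{if }k\ge2,\\ p-\beta&\text{if }k=1.\end{cases}
\end{equation}

\begin{theorem}\label{Hecke}
The action of $\TT$ on $\Z\lambda(\G)$ is not faithful. More precisely, let $\mathfrak a_p$ be the kernel of the action of $\TT_p\otimes\Q$ on $\Q\lambda(\G)$.
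\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item For every $p$, with $E:=e_p-p$, the element $ET_pET_p^2E-ET_p^2ET_pE$ is non-zero and lies in $\mathfrak a_p$.
\item The kernel of the action of $\TT\otimes\Q$ is generated by the ideals $\mathfrak a_p$.
\item For $p\ge5$, the ideal $\mathfrak a_p$ consists of the elements that vanish on $J_k(\tau,\beta)$ for all $k\in\N$ and all
$$(\tau,\beta)\in\{(0,p+1),(0,p),(1,p),(-1,p)\}\cup\left(\Q\times\{p-1\}\right).$$
\end{enumerate}
\end{theorem}

In Section \ref{prelim}, we collect the facts that we need on the relative completion and on the Hecke operators. In Section \ref{deform}, we construct class functions from deformations and prove Theorem \ref{main}. Section \ref{appl} contains the proofs of Theorems \ref{periods} and \ref{MT}. In Section \ref{trees}, which is independent of the previous two, we prove Theorem \ref{Hecke} by passing to subtrees of the Bruhat--Tits tree.

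\section{Preliminaries}\label{prelim}
We begin by describing $\cO$ as a ring of functions on $\G$. We then list the properties of its Hodge and de Rham structures that are used below, and rewrite Hain's operators in terms of lattices.

\subsection{The relative completion}
Let $R:=\SL_2\times\SL_2(\widehat\Z)$, viewed as a group scheme over $\Q$ containing $\G$ diagonally. Let $\cC$ be the category of finite-dimensional $\Q[\G]$-modules that have a filtration whose graded pieces are restrictions of representations of $R$. It is closed under subquotients, extensions, and tensor products. The relative completion is its Tannaka group. Thus $\cO$ is the Hopf algebra of all \emph{matrix coefficients}
$$f(g)=\ell(gv)\qquad(V\in\cC,\ v\in V,\ \ell\in V^*),$$
and $\Cl$ consists of those that are invariant under conjugation by $\G$. The subring $\cO(R)$ is generated by the entries $a,b,c,d$ of $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and by the characteristic functions $\one_{\g\G(n)}$ of the cosets of principal congruence subgroups.

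For each $V\in\cC$, some power $T^M$ with $M\in\N$ acts unipotently on $V$, and we set $N:=\frac1M\log T^M\in\operatorname{End}(V)$. For $f$ as above, $f(T^tg)$ is a polynomial in $t\in M\Z$. Its derivative at $t=0$ is $Df(g):=\ell(Ngv)$. This defines an operator $D$ on $\cO$, and we have the finite expansion
\begin{equation}\label{taylor}
f\left(T^tg\right)=\sum_{j\ge0}\frac{t^j}{j!}D^jf(g)\qquad(t\in M\Z).
\end{equation}

\subsection{Hodge and de Rham structures}
The following properties are contained in the constructions of \cite{H1} (see Theorem 4, Proposition 5, and Part 3 there); for level one, see also \cite{Br,H2}. The assertions on $\cO(R)$ express that the limit of the cohomology of the Tate curve at $\partial/\partial q$ is $\Q\oplus\Q(-1)$. Those on $D$ express that the logarithm of the local monodromy spans a copy of $\Q(1)$.

\begin{proposition}\label{facts}\hspace{0cm}
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
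\item The ring $\cO$ is a direct limit of rational mixed Hodge structures, its Hopf algebra operations are morphisms, and $\Cl$ is a substructure.
\item The subring $\cO(R)$ is a substructure and is a direct sum of Tate structures $\Q(j)$. The functions $\one_{\g\G(n)}$ are Hodge classes of type $(0,0)$, and $\Q c$ is a Tate substructure.
\item The operator $D$ is a morphism $\cO\to\cO(-1)$.
\item The Hopf algebra $\cO^{\dR}$ is a $K$-form of $\cO\otimes\C$ and is stable under $(2\pi i)^{-1}D$. It contains the functions $\one_{\g\G(n)}$, and each of $a,b,c,d$ multiplied by a suitable integral power of $2\pi i$.
\end{enumerate}
\end{proposition}

Since the class functions are the elements with symmetric coproduct, $\Cl^{\dR}$ is a $K$-form of $\Cl\otimes\C$.

If $W$ is a direct limit of mixed Hodge structures, then we let $\langle W\rangle$ be the smallest full subcategory of mixed Hodge structures that contains the finite-dimensional substructures of $W$ and is closed under direct sums, tensor products, duals, and subquotients. The Mumford--Tate group $\MT_W$ is the Tannaka group of $\langle W\rangle$. Hence Theorem \ref{MT} states that $\langle\cO\rangle=\langle\Cl\rangle$.

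\subsection{Hecke operators on conjugacy classes}\label{heckedef}
Fix a finite set $\mathcal P$ of primes. Let $X_p$ be the Bruhat--Tits tree of $\GL_2(\Q_p)$. We identify the set $X$ of vertices of $\prod_{p\in\mathcal P}X_p$ with the set of lattices in $\Q^2$ that agree with $\Z^2$ outside $\mathcal P$, taken up to scaling. We write $y\sim_px$ if $y$ is represented by a sublattice of index $p$ in a representative of $x$.

If $\g\in\G$ fixes $x\in X$, then its matrix in a positively oriented basis of $x$ defines a conjugacy class $[\g,x]$ of $\G$. We have $[\g,x]=[\g,y]$ if and only if $y=gx$ for some $g\in\GL_2^+(\Q)$ that commutes with $\g$. The operators $T_p$ and $e_p+1$ of \cite{H1} lift a loop to the modular curve of $\G_0(p)$ and push it down by the two degeneracy maps. In our notation,
\begin{equation}\label{Tp}
T_p[\g,x]=\sum_{y\sim_px}\frac{\left[\g^{o(y)},y\right]}{o(y)},\qquad(e_p+1)[\g,x]=\sum_{y\sim_px}\frac{\left[\g^{o(y)},x\right]}{o(y)},
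\end{equation}
where $o(y)$ is the length of the orbit of $y$ under $\g$.

\section{Class functions and deformations}\label{deform}
In this section, we show that most of $\cO$ can be recovered from the space
$$\cK:=\sum_{j\ge0}\cO(R)\cdot D^j\Cl.$$
We first treat functions that are invariant on both sides under a power of $T$, and then reduce the general case to this one.

\subsection{Two lemmas}
Let $A:=\Q[[\eps,\eps']]$, with maximal ideal $\mathfrak m$. All class functions that we need come from the following construction.

\begin{lemma}\label{trace}
Let $V\in\cC$ and $\G(n)\subset\G'\subset\G$, where $T^n$ acts unipotently on $V$. Let $\varrho:\G'\to\GL(V\otimes A)$ be a representation which reduces modulo $\mathfrak m$ to the given action on $V$. For $g\in\G$, set
$$\Theta(g):=\sum_{\substack{x\in\G'\backslash\G\\xgx^{-1}\in\G'}}\tr\varrho\left(xgx^{-1}\right)\in A.$$
Then every coefficient $F$ of the power series $\Theta$ lies in $\Cl$, and $g\mapsto F(T^{nk}g)$ lies in $\cK$ for all $k\in\Z$.
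\end{lemma}
\begin{proof}
The function $\Theta$ is the trace over $A$ of the induced representation $I$ of $\varrho$. Hence $F$ is a class function, and it is a matrix coefficient of the $\Q[\G]$-module $I/\mathfrak m^rI$ for large $r$. This module is a successive extension of copies of $V\otimes\Q[\G'\backslash\G]$. It therefore lies in $\cC$, and $T^n$ acts unipotently on it. The last claim follows from \eqref{taylor}.
\end{proof}

We next choose a subgroup adapted to a given matrix.

\begin{lemma}\label{subgroup}
Let $M\in\N$, let $\g\in\G$ with $c(\g)\ne0$, and set $n:=14c(\g)^2M$. Let $\G'$ be generated by $-1$, $\g$, and $\G(n)$, and let $w$ be the width of its cusp $i\infty$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $T^j\g T^{-j}\in\G'$, then $M\mid j$. In particular, $M\mid w$.
\item The group $\langle T^w\rangle$ is a free factor of $\G'/\{\pm1\}$.
\item There is a homomorphism $\eta:\G'\to\Z$ with $\eta(T^w)=0$ and $\eta(xT^nx^{-1})\ne0$ for all $x\in\G\setminus\G'\langle T\rangle$.
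\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\g_j:=T^j\g T^{-j}$ lies in $\G'$, then it commutes with $\g$ modulo $n$. The bottom left entry of $\g\g_j-\g_j\g$ equals $2jc(\g)^2$, which gives the claim.

(2), (3) The group $\G(7)$ has $24$ cusps, and elements of $\SL_2(\mathbb F_7)/\{\pm1\}$ have order at most $7$. Hence $\G'$ has $h\ge3$ cusps. In the standard presentation of $\G'/\{\pm1\}$, let $\pi_1=T^w,\pi_2,\dots,\pi_h$ be the parabolic generators. Eliminating $\pi_h$ exhibits the group as the free product of the cyclic groups on the remaining generators. This proves (2). Let $\eta$ take the value $1$ on $\pi_2,\dots,\pi_{h-1}$ and $0$ on the other remaining generators, so that $\eta(\pi_h)=2-h\neq0$. If $x\notin\G'\langle T\rangle$, then, up to sign, $xT^nx^{-1}$ is conjugate in $\G'$ to a non-zero power of one of $\pi_2,\dots,\pi_h$. This proves (3).
\end{proof}

\subsection{Bi-invariant functions}
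The following is the main step.

\begin{proposition}\label{biinv}
Let $f$ be a matrix coefficient of an object of $\cC$ on which $T^M$ acts unipotently, and suppose that $f(T^Mg)=f(gT^M)=f(g)$ for all $g\in\G$. Then, for $\g$ and $n$ as in Lemma \ref{subgroup}, we have $\one_{\g\G(n)}f\in\cK$.
\end{proposition}
\begin{proof}
We may assume that $f\ne0$. Let $V\in\cC$ be the span of the right translates of $f$, let $v:=f\in V$, and let $\ell$ be evaluation at the identity. Then $f(g)=\ell(gv)$, the element $T^M$ is unipotent on $V$, and it fixes both $v$ and $\ell$. We keep the notation $\G',w,\eta$ of Lemma \ref{subgroup}. Note that $M\mid w\mid n$.

Choose $Y\in\operatorname{End}(V)$ with kernel $\Q v$ and image $\ker\ell$. After multiplying $Y$ by a small non-zero rational number, $\sum_{0\le j<n/w}(1+Y)^j$ is invertible, so that $(1+Y)^{n/w}-1$ has rank $\dim V-1$. We deform the action of $\G'$ on $V$ by letting $T^w$ act as
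$$(1-\eps)T^w+\eps(1+Y),$$
without changing the action of the preimage of the complementary free factor. This requires the new operator to commute with $-1\in\G$. We may assume that it does, since, by treating the even and odd parts of $f$ separately, we can arrange that $-1$ acts on $V$ as a scalar. Twisting by the character $(1+\eps')^{\eta}$, we obtain a representation $\varrho$ as in Lemma \ref{trace}.

The matrix $Z:=\varrho(T^n)-1$ has entries in $\Q[\eps]$ and satisfies $Zv=0$ and $\ell Z=0$. Specialising to $\eps=1$ shows that its rank is exactly $\dim V-1$. Its adjugate is therefore equal to $\kappa_1\,v\otimes\ell$ for some non-zero $\kappa_1\in\Q[\eps]$. By the Cayley--Hamilton Theorem, the adjugate is a polynomial in $Z$. Thus there is $P_1\in A[z]$ with
$$P_1\left(\varrho(T^n)\right)=\kappa_1\,v\otimes\ell.$$

We next remove the other cusps. Fix representatives $x$ for $\G'\backslash\G$ that include $1,T,\dots,T^{w-1}$, and set
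$$P_2(z):=\prod_{x\notin\G'\langle T\rangle}\det\left(z-\varrho\left(xT^nx^{-1}\right)\right).$$
By Lemma \ref{subgroup} (3), each factor of $P_2(1)$ has the form $\det(1-(1+\eps')^kB)$, where $k\ne0$ and $B$ has entries in $\Q[[\eps]]$. Since $(1+\eps')^k$ is transcendental over $\Q[[\eps]]$, we have $P_2(1)\ne0$. Write $P:=P_1P_2=\sum_k\alpha_kz^k$ and $\kappa:=\kappa_1P_2(1)\neq0$. Then $P(\varrho(xT^nx^{-1}))$ equals $\kappa\,v\otimes\ell$ if $x$ is a power of $T$, and it vanishes for the other representatives. As $xT^nx^{-1}\in\G'$ for all $x$, we deduce that, for $g\in\G$,
\begin{equation}\label{key}
\sum_k\alpha_k\Theta\left(T^{nk}g\right)=\kappa\sum_{\substack{0\le j<w\\T^jgT^{-j}\in\G'}}\ell\left(\varrho\left(T^jgT^{-j}\right)v\right).
\end{equation}

Choose a monomial of least total degree occurring in $\kappa$, with coefficient $\kappa_0\ne0$, and compare its coefficients in \eqref{key}. By Lemma \ref{trace}, the left-hand side gives a function in $\cK$. The right-hand side gives $\kappa_0\sum_jf(T^jgT^{-j})$, with the same range of $j$. For $g\in\g\G(n)$, this range is independent of $g$ and contains $0$. By Lemma \ref{subgroup} (1), it consists of multiples of $M$. Hence, on $\g\G(n)$, our function is a non-zero constant multiple of $f$. Since $\cK$ is an $\cO(R)$-module, the claim follows.
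\end{proof}

\subsection{Arbitrary functions}
To pass to the general case, we use that left and right translation by $T$ shift $\frac ac$ and $\frac dc$, respectively, by $1$.

\begin{theorem}\label{main}
Let $V\in\cC$, and suppose that $T^M$ is unipotent and $N^{r+1}=0$ on $V$. Let $\g\in\G$ with $c(\g)\ne0$ and set $n:=14c(\g)^2M$. Then, for every matrix coefficient $f$ of $V$, we have
$$\one_{\g\G(n)}\,c^{4r}f\in\cK.$$
\end{theorem}
\begin{proof}
Consider the $\operatorname{End}(V)$-valued polynomial
$$U(y,z):=\sum_{j=0}^r\frac{y^jz^{r-j}}{j!}N^j,$$
which equals $z^r\exp(\frac yzN)$ for $z\ne0$. It commutes with $T^M=\exp(MN)$ and satisfies
$$U(y,z)U(-y,z)=z^{2r},\qquad U(-y-Mz,z)T^M=U(-y,z).$$
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$, define $\Phi(g):=U(-a,c)\,g\,U(-d,c)\in\operatorname{End}(V)$. The second identity shows that $\Phi(T^Mg)=\Phi(gT^M)=\Phi(g)$. The entries of $\Phi$ are matrix coefficients of the tensor product of $V$ with a representation of $\SL_2$, and $T^M$ is unipotent on this product. Therefore Proposition \ref{biinv} applies to each of them. By the first identity,
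$$c^{4r}g=U(a,c)\Phi(g)U(d,c)\quad\text{on }V.$$
Thus $c^{4r}f$ is a linear combination of entries of $\Phi$ with coefficients in $\Q[a,c,d]\subset\cO(R)$.
\end{proof}

\section{Periods and Mumford--Tate groups}\label{appl}
We now combine Theorem \ref{main} with Proposition \ref{facts}.

\subsection{Periods}
\begin{proof}[Proof of Theorem \ref{periods}]
Let $\cO(R)^{\dR}$ be the $K$-algebra generated by the functions listed in Proposition \ref{facts} (4). Its elements take values in $\Lambda$ on $\G$. The $K$-subspace
$$\cK^{\dR}:=\sum_{j\ge0}(2\pi i)^{-j}\,\cO(R)^{\dR}\cdot D^j\Cl^{\dR}$$
of $\cO^{\dR}$ spans $\cK\otimes\C$ over $\C$. Since $\cO^{\dR}$ is a $K$-form of $\cO\otimes\C$, it follows that $\cO^{\dR}\cap(\cK\otimes\C)=\cK^{\dR}$.

Let $\widetilde c\in\cO^{\dR}$ be the product of $c$ and a power of $2\pi i$. Writing $f$ as a complex linear combination of matrix coefficients of a single $V\in\cC$, we obtain from Theorem \ref{main} integers $m,n$ with $\one_{\g\G(n)}\widetilde c^{\,m}f\in\cK^{\dR}$. We evaluate this function at $\g$. As $\widetilde c(\g)$ is a unit of $\Lambda$, we find that $f(\g)$ is a $\Lambda$-linear combination of numbers $D^jF(\g)$ with $F\in\Cl^{\dR}$.

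By \eqref{taylor} and Lagrange interpolation, $D^jF(\g)$ is a rational linear combination of values $F(T^t\g)$, where the integers $t$ may be chosen arbitrarily large. Since $\tr(T^t\g)=\tr(\g)+tc(\g)$, the matrices $T^t\g$ are then hyperbolic.
\end{proof}

\subsection{Mumford--Tate groups}
We first locate the Tate structures.

\begin{lemma}\label{tate}
The category $\langle\Cl\rangle$ contains $\Q(1)$ and every finite-dimensional substructure of $\cK$.
\end{lemma}
\begin{proof}
The group $\pm\G(2)/\{\pm1\}$ has three parabolic generators, each conjugate to $T^2$ in $\G/\{\pm1\}$, and the only relation is that their product is trivial. Let $\eta:\pm\G(2)\to\Z$ take the values $1,1,-2$ on them. We apply Lemma \ref{trace} with $V=\Q$ and $\varrho=e^{\eps\eta}$. This gives
$$\Theta\left(T^{2t}\right)=4e^{t\eps}+2e^{-2t\eps}=6+6t^2\eps^2-2t^3\eps^3+\cdots.$$
By \eqref{taylor}, the morphism $\Cl\to\Q(-j)$ given by $F\mapsto D^jF(1)$ is thus non-zero for $j\in\{2,3\}$. Hence $\Q(-2)$ and $\Q(-3)$ lie in $\langle\Cl\rangle$, and so does $\Q(1)$. The second claim follows because, by Proposition \ref{facts} (2) and (3), $\cK$ is a quotient of a direct sum of Tate twists of $\Cl$.
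\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $W\subset\cO$ be a finite-dimensional substructure. We need to show that $W\in\langle\Cl\rangle$. The iterated coproduct maps $W$ to $W_1^{\otimes3}$ for some finite-dimensional substructure $W_1$. The span of the two-sided translates of $W$ is the image of the resulting morphism $W_1^*\otimes W\otimes W_1^*\to W_1$. Replacing $W$ by this image, we may assume that $W$ is a subcoalgebra.

Let $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We note that multiplication by $c$ is injective on $\cO$. Indeed, suppose that $cf=0$ and $c(g)=0$. For suitable $M$, the function $t\mapsto f(gST^tS^{-1})$ on $M\Z$ is a polynomial. It vanishes for $t\ne0$, and so $f(g)=0$.

For $\g\in\{S,ST\}$ we have $c(\g)=1$. By Theorem \ref{main}, there are $m,n$ such that the substructures $W_\g:=\one_{\g\G(n)}W$ satisfy $c^mW_\g\subset\cK$. Thus a Tate twist of $W_\g$ embeds in $\cK$, and Lemma \ref{tate} gives $W_\g\in\langle\Cl\rangle$.

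For $\g_1,\dots,\g_k\in\{S,ST\}$, the iterated coproduct, followed by multiplication by the characteristic functions, is a morphism
$$W\longrightarrow W_{\g_1}\otimes\dots\otimes W_{\g_k}.$$
Its kernel consists of the functions in $W$ that vanish on $\g_1\cdots\g_k\G(n)$. The matrices $S$ and $ST$ generate $\G$ and have finite order, so every coset of $\G(n)$ is of this form. Choosing one product for each coset, we embed $W$ in a finite direct sum of objects of $\langle\Cl\rangle$.
\end{proof}

\begin{remark}
By Theorem \ref{MT}, $\MT_{\cO}$ embeds in the group of automorphisms of $\Cl$ that commute with the Hecke operators and with the Adams operators $F(g)\mapsto F(g^m)$. Hain also asked whether $\MT_{\Cl}$ is this whole group. As stated, this fails for a simple reason. Conjugation by $\operatorname{diag}(1,-1)$ commutes with all these operators. However, it does not fix the characteristic function of the conjugacy class of $T$ modulo $3$, which is a Hodge class. We do not decide whether the identity components of the two groups agree.
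\end{remark}

\section{Relations among the Hecke operators}\label{trees}
In this section, we show that $T_p$ and $e_p+1$ satisfy the same relations as the adjacency and degree operators of certain trees. We then decompose these operators explicitly.

\subsection{Reduction to trees}
For a subtree $Y\subset X_p$, we let $T_p$ and $e_p$ act on the space $\Q[Y]$ spanned by its vertices by
\begin{equation}\label{adj}
T_px:=\sum_{y\in Y,\ y\sim x}y,\qquad e_px:=(\deg_Y(x)-1)x.
\end{equation}
These are the operators that occur in Ihara's determinant formula (see, e.g., \cite{ST}). For $t\in\Z_p$, let $Y_p(t)$ be the subtree fixed by $\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$.

\begin{proposition}\label{reduction}
Let $h$ be a noncommutative polynomial over $\Q$ in the $T_p$ and $e_p$ with $p\in\mathcal P$. Then $h$ annihilates $\Q\lambda(\G)$ if and only if it annihilates $\bigotimes_{p\in\mathcal P}\Q[Y_p(t_p)]$ for all choices of $t_p\in\Z_p\setminus\{\pm2\}$.
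\end{proposition}
\begin{proof}
In both directions we use the following observation. The image of a vertex under $h$ depends only on a bounded neighbourhood of that vertex. Moreover, the action of $\delta\in\SL_2(\Z_p)$ on the ball of radius $r$ about the standard vertex depends only on $\delta$ modulo $p^r$.

Suppose first that $h$ annihilates all the tensor products. We claim that it annihilates $\Q[X^\delta]=\bigotimes_p\Q[X_p^\delta]$ for every $\delta\in\G$, where the superscript denotes fixed points. If $\tr\delta\ne\pm2$, then $\delta$ is conjugate in $\GL_2(\Q_p)$ to its companion matrix, so that $X_p^\delta\cong Y_p(\tr\delta)$. Otherwise, we approximate $\delta$ by elements of trace different from $\pm2$ and use the observation.

Now fix $\g\in\G$, and let $o(x)$ be as in Subsection \ref{heckedef}. Let $\mathcal M$ be the $\Q$-vector space whose basis consists of symbols $\langle n,x\rangle$, with $x\in X$, $n\in\N$, and $o(x)\mid n$. Set
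$$T_p\langle n,x\rangle:=\sum_{y\sim_px}\langle\operatorname{lcm}(n,o(y)),y\rangle,\qquad(e_p+1)\langle n,x\rangle:=\sum_{y\sim_px}\langle\operatorname{lcm}(n,o(y)),x\rangle.$$
By \eqref{Tp}, applied to $\g^n$, the map $\langle n,x\rangle\mapsto\frac1n[\g^n,x]$ commutes with $T_p$ and $e_p$. Its image contains the class of $\g$, so it suffices to show that $h\mathcal M=0$. For $k\in\N$, define $\theta_k:\mathcal M\to\Q[X^{\g^k}]$ by sending $\langle n,x\rangle$ to $x$ if $n\mid k$, and to $0$ otherwise. Since $\g^k$ fixes $y$ exactly when $o(y)\mid k$, the map $\theta_k$ commutes with $T_p$ and $e_p$. Furthermore, the $\theta_k$ have no common kernel, as one sees by taking for $k$ the least $n$ that occurs in a given non-zero element. Hence $h\mathcal M=0$.

Conversely, suppose that $h$ annihilates $\Q\lambda(\G)$. Fix the $t_p$ and a vertex $x$ of $\prod_pY_p(t_p)$. Choose $r$ such that the computation of $hx$ involves only the product $\mathcal B\subset X$ of the balls of radius $r$ about the standard vertices. Set $B:=\prod_{p\in\mathcal P}p^r$, choose an integer $t>\max(B^2,2)$ with $t\equiv t_p\pmod{p^r}$ for all $p\in\mathcal P$, and let $\delta:=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$. We may then compute $hx=\sum_{y\in\mathcal B}h_y\,y$ in $\Q[X^\delta]$. The classes whose trace exceeds $t$ in absolute value span a subspace that is stable under all $T_p$ and $e_p$. Modulo this subspace, \eqref{Tp} gives
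$$0=h[\delta,x]\equiv\sum_yh_y[\delta,y].$$
It remains to show that the classes $[\delta,y]$ with $y\in\mathcal B\cap X^\delta$ are distinct.

Suppose that $[\delta,y]=[\delta,y']$, and represent $y,y'$ by lattices $L,L'\subset\Z^2$ of index at most $B$. Then $L'=gL$ for some $g\in\GL_2^+(\Q)$ commuting with $\delta$. The matrix $\xi:=[\Z^2:L]g$ is integral and commutes with $\delta$. Hence $\xi=u+v\delta$ with $u,v\in\Z$, and
$$0<\det\xi=u^2+tuv+v^2=[\Z^2:L][\Z^2:L']<t.$$
In particular, $uv\le0$. After multiplying $\xi$ by a power of $\delta$, we may assume that $|u|+|v|$ is minimal. Suppose that $uv<0$ and $|u|\ge|v|$. Then $u(u+tv)=\det\xi-v^2$ lies strictly between $-u^2$ and $u^2$, and so $\delta\xi=-v+(u+tv)\delta$ contradicts minimality. The case $uv<0$, $|v|>|u|$ is excluded in the same way, using $\delta^{-1}\xi=(v+tu)-u\delta$. Thus $uv=0$. It follows that $g$ is a scalar multiple of a power of $\delta$, and hence $y=y'$.
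\end{proof}

\subsection{Decomposition of the trees}
We recall the shape of $Y_p(t)$ for $t\ne\pm2$ (see, e.g., \cite[Section 5]{Ko}). Write $\Z_p[z]/(z^2-tz+1)=\Z_p+p^r\mathfrak o$, where $\mathfrak o$ is the maximal order of the corresponding quadratic algebra over $\Q_p$. The $\mathfrak o$-stable lattices form a subtree $C$, which is a vertex, an edge, or a line, according as the algebra is an unramified field, a ramified field, or split. The tree $Y_p(t)$ consists of the vertices at distance at most $r$ from $C$. Each vertex of $C$ has $\beta$ neighbours in $X_p$ outside $C$, where $\beta=p+1,p,p-1$ in the three cases. We denote the adjacency operator of $C$ by $\tau_C$.

\begin{lemma}\label{chains}
Under the action \eqref{adj}, $\Q[Y_p(t)]$ is the direct sum of $\Q[C]^{r+1}$, on which $(T_p,e_p)$ acts as $J_{r+1}(\tau_C,\beta)$, and of subspaces on which it acts as $J_k(0,p)$ with $1\le k\le r$. For odd $p$, each such $k$ occurs.
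\end{lemma}
\begin{proof}
Call the distance of a vertex from $C$ its height, and call its neighbours of greater height its children. If $\varphi$ is a combination of vertices of equal height, let $\varphi^{(j)}$ be obtained by replacing each vertex by the sum of its descendants of generation $j$ in $Y_p(t)$. For $\varphi\in\Q[C]$, we have, within the range $0\le j\le r$,
$$T_p\varphi^{(0)}=(\tau_C\varphi)^{(0)}+\varphi^{(1)},\quad T_p\varphi^{(1)}=\beta\varphi^{(0)}+\varphi^{(2)},\quad T_p\varphi^{(j)}=p\varphi^{(j-1)}+\varphi^{(j+1)}\quad(j\ge2).$$
Next, let $\psi\neq0$ be a combination of the children of a single vertex, with coefficients summing to zero. Suppose that these children have height $r-k+1$. Then $T_p\psi^{(0)}=\psi^{(1)}$ and $T_p\psi^{(j)}=p\psi^{(j-1)}+\psi^{(j+1)}$ for $1\le j<k$, while $\psi^{(k)}=0$.

The span of the children of a vertex is the direct sum of the line through their sum and the space of combinations with coefficient sum zero. By induction on the height, the $\varphi^{(j)}$ and $\psi^{(j)}$ therefore form a basis of $\Q[Y_p(t)]$ as $\varphi$ and $\psi$ run through bases. Finally, if $r\ge1$, then $e_p$ acts by $0$ in height $r$ and by $p$ elsewhere. If $r=0$, then it acts by $p-\beta$.
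\end{proof}

\begin{proof}[Proof of Theorem \ref{Hecke}]
(1) In each pair \eqref{J}, the matrix $E$ has only one non-zero entry. Hence $ET_pE$ and $ET_p^2E$ are multiples of $E$ by elements of the commutative ring $\Q[\tau]$, and the given element vanishes on $J_k(\tau,\beta)$ identically in $\tau$. By Lemma \ref{chains} and Proposition \ref{reduction}, it lies in $\mathfrak a_p$. To see that it is non-zero, let $\TT_p$ act on $\Q^3$ by $e_p=\operatorname{diag}(0,0,p)$ and $T_p=E_{12}+E_{23}+E_{31}$, where the $E_{ij}$ are the matrix units. The element then acts as $-p^3(E_{11}-E_{22})$.

(2) Let $\mathcal V_p:=\bigoplus_{t\ne\pm2}\Q[Y_p(t)]$. By Proposition \ref{reduction}, the annihilator of $\mathcal V_p$ is $\mathfrak a_p$, and the kernel of the action of $\bigotimes_{p\in\mathcal P}(\TT_p\otimes\Q)$ is the annihilator of $\bigotimes_{p\in\mathcal P}\mathcal V_p$. The claim follows since, over a field, a tensor product of faithful modules is faithful over the tensor product of the algebras.

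(3) For $p\ge5$, every type of $C$ occurs with every $r\ge0$. Indeed, $t^2-4$ takes all values in $p\Z_p\setminus\{0\}$. This covers all cases except a vertex or a line with $r=0$. These two occur because the tori of $\SL_2(\mathbb F_p)$, of orders $p\pm1$, contain non-central elements. If $C$ is a vertex, then $\tau_C=0$, and if $C$ is an edge, then $\tau_C$ has eigenvalues $\pm1$. If $C$ is a line, then $\tau_C$ is multiplication by $z+z^{-1}$ on $\Q[z,z^{-1}]$, which satisfies no non-trivial polynomial equation. An element therefore vanishes on $J_k(\tau_C,p-1)$ if and only if it vanishes on $J_k(\tau,p-1)$ for all $\tau\in\Q$. We conclude by Lemma \ref{chains} and Proposition \ref{reduction}.
\end{proof}

\end{document}
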